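# A short proof that testable properties of general graphs are testable in random-order streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Fichtenberger, Peng and Sohler proved that every graph property testable with one-sided error and constantly many random-neighbor queries is testable with one-sided error and constant space in a random-order edge stream. We give a short, self-contained proof. It needs no canonical tester, no classification of neighborhoods or of high-degree vertices, and no variance computation. It turns $q$ queries into $q^{O(q)}$ words of space. A separate final section shows that the same sampler also handles two-sided error, which answers the question left open in their paper.

## 1. Introduction

### The models

Graphs are simple, with vertex set $V=[n]$ and $m$ edges. A *graph property* $\Pi$ is a class of graphs closed under isomorphism. A graph $G\notin\Pi$ is *$\varepsilon$-far* if at least $\varepsilon m$ edges must be added or deleted to obtain a graph in $\Pi$. We use only that this notion is invariant under relabeling.

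A *tester* accepts graphs in $\Pi$ and rejects $\varepsilon$-far graphs, each with probability at least $2/3$. It has *one-sided error* if it always accepts graphs in $\Pi$. There are two modes of access.

- In the *random neighbor model*, the tester adaptively queries vertices. Each query returns an independent uniformly random neighbor. A query to an isolated vertex returns that vertex itself.
- In the *random-order streaming model*, the tester reads the edges once, in uniformly random order. It knows $n$ but not $m$. Space is measured in words of $O(\log n)$ bits.

As in [1], testers in both models may depend on $n$ and $\varepsilon$. Our streaming testers depend on $\Pi$ only through lookup tables whose size is bounded in terms of the query complexity.

### Results

**Theorem 1.** *If $\Pi$ has a one-sided error tester making at most $q=q(\varepsilon)\ge2$ random-neighbor queries, then it has a one-sided error tester for random-order streams using $q^{O(q)}$ words.*

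This is the main theorem of Czumaj, Fichtenberger, Peng and Sohler [1], with a better space bound. Section 2 is the entire proof. Section 3 covers the variants in [1] with a promise on the input and with random edge queries. Section 4 proves the following addition.

**Theorem 2.** *If $\Pi$ has a two-sided error tester making at most $q=q(\varepsilon)\ge2$ random-neighbor queries, then it has a two-sided error tester for random-order streams using $2^{O(q^2)}$ words.*

### Previous work

Monemizadeh, Muthukrishnan, Peng and Sohler [5] gave such a transformation for bounded-degree graphs. Peng and Sohler [7] treated several specific problems without a degree bound.

The only proof of the general one-sided theorem that I know is the one in [1]. It has five stages:

1. Construct a canonical tester based on random breadth-first search.
2. Color the frequently visited vertices and decompose forbidden subgraphs into colored disc types.
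3. Compare a greedy stream collector with a random breadth-first search.
4. Bound the variance of the type counts of many collectors.
5. Reassemble a forbidden subgraph from the collected types.

The number of collectors in the arXiv version exceeds the number of disc types, which is at least doubly exponential in $q$.

Kallaugher, Kapralov and Price [4] later simulated nearly independent random walks in random-order streams, using a hybrid argument for high-degree vertices. The two-sided transformation is posed as an open problem in [1], and I know of no earlier solution.

### What is new

One attempt to follow the tester in the stream succeeds with only a small constant probability. The difficulty is that repeated attempts share one stream, so they are dependent.

We use a sampler that can be compared with an offline exploration *for every fixed edge order*. Given the order, the attempts are independent, and we replace them by offline explorations that do not depend on the order at all. We then reverse the conditioning. Given the explorations, which are almost always edge-disjoint, the relative orders of their edges are independent. This exchange replaces stages 2, 4 and 5. Stages 1 and 3 become direct comparisons of probabilities.

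Several ingredients are known. Random relabeling and the fact that a one-sided tester must see a witness are standard [1, 2, 3]. The bound $\deg(v)/n$ on visiting probabilities appears in similar form in [1, 4]. Our sampler adapts the *neighborhood sampling* of Pavan, Tangwongsan, Tirthapura and Wu [6], a nested form of reservoir sampling [8]. Section 4 uses the idea, from [7, 4], of counting only what is found in a short prefix of the stream. All facts needed from these sources are proved below.

## 2. Proof of Theorem 1

Fix $n$, $\varepsilon$ and a tester $T$. We may assume that $T$ makes exactly $q$ queries.

A *record* is a sequence $\rho=(u_1,v_1,\dots,u_q,v_q)$ of vertices, thought of as queries $u_i$ and answers $v_i$. Its *edges* are the pairs $u_iv_i$ with $u_i\ne v_i$. It is *valid* in a graph if, for each $i$, either $u_iv_i$ is an edge of the graph or $u_i=v_i$ is isolated. When no graph is named, validity refers to the input $G$.

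A record is a *witness* if it is valid in no $n$-vertex graph in $\Pi$. Since $\Pi$ is closed under isomorphism, this depends only on which entries of the record are equal. So witnesses are recognized by a table with at most $(2q)^{2q}$ entries.

### 2.1 An offline probe

The *probe* starts with an empty list. In round $i=1,\dots,q$ it does the following.

1. Append a uniformly random vertex, called a *root*.
2. Choose one of the $2i-1$ positions in the list uniformly, and let $u_i$ be its entry.
3. Query $u_i$ and append the answer $v_i$.

Let $\mu$ be the distribution of its record. Let $\tau$ be the distribution of the record of $T$ on a uniformly random relabeling of $G$, written in the original vertex names. Both are supported on valid records.

**Lemma 1.** *Let $n\ge4q$. Then $\tau(\rho)\le(4q)^q\mu(\rho)$ for every $\rho$. If $T$ has one-sided error and $G$ is $\varepsilon$-far, the probe finds a witness with probability $w\ge\frac23(4q)^{-q}$.*

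*Proof.* Condition on the first $i-1$ pairs of the record, and consider the event $u_i=u$.

If $u$ occurs in those pairs, the event has probability at least $1/(2q)$ for the probe and at most $1$ for $T$.

Otherwise it has probability at least $1/(2qn)$ for the probe. For $T$ it has probability at most $1/(n-2q)\le2/n$, because the relabeling is still uniform on the vertices not yet met.

Given $u_i$, the answer $v_i$ has the same distribution in both processes. Multiplying over the rounds proves the first claim.

Suppose a one-sided $T$ rejects with positive probability after seeing some record. If that record were valid in a graph $G'\in\Pi$, then $T$ would, with positive probability, get the same answers from $G'$ and reject it. So $T$ rejects only on witnesses. Hence $\tau$ gives the witnesses mass at least $2/3$ when $G$ is far. ∎

**Lemma 2.** *The records of two independent probes share an edge with probability at most $2q^2/n$.*

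*Proof.* We show by induction that each list entry equals a given non-isolated vertex $v$ with probability at most $\deg(v)/n$. This is clear for roots. If it holds for the first $2i-1$ entries, it holds for $u_i$, whose position is chosen independently of them. So for every edge $uv$,
$$
\Pr[u_i=u,\ v_i=v]\le\frac{\deg(u)}{n}\cdot\frac1{\deg(u)}=\frac1n .
$$
Summing over the neighbors $u$ of $v$ gives the bound for $v_i$.

By the displayed inequality, a probe uses any given edge with probability at most $2q/n$. The other probe uses at most $q$ edges. ∎

### 2.2 The probe in a stream

Fix an arbitrary order $\sigma$ of the edges. A valid record is *ordered* if its distinct edges occur in $\sigma$ in the order in which the record first uses them.

The *forward probe* differs from the probe only in step 3. Call an edge *available* in round $i$ if it was used in an earlier round, or if it comes after all edges used in earlier rounds. Let $c_i$ be the number of available edges at $u_i$. The forward probe uses one of these uniformly at random, and $v_i$ is its other end. If $c_i=0$, it sets $v_i=u_i$. Let $\nu_\sigma$ be the distribution of its record.

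**Lemma 3.** *For every order $\sigma$:*

*(a) Every valid ordered record $\rho$ satisfies*
$$
\nu_\sigma(\rho)=\mu(\rho)\prod_{i:\,u_i\ne v_i}\frac{\deg(u_i)}{c_i}\ \ge\ \mu(\rho).
$$

*(b) One pass and $O(q)$ words suffice to sample from $\nu_\sigma$ and to decide whether the sample is valid.*

*Proof.* (a) Since $\rho$ is ordered, each of its edges is available when needed. The forward probe chooses that edge with probability $1/c_i$, and the probe chooses it with probability $1/\deg(u_i)$. Everything else in the two processes is the same.

(b) Choose the roots and positions in advance. We maintain a forward probe of the prefix read so far, together with the counters $c_i$. Initially $v_i=u_i$ and $c_i=0$ for all $i$. When an edge $e$ arrives, do the following for $i=1,\dots,q$ in turn:

> If $u_i\in e$, increase $c_i$ by one and then, with probability $1/c_i$, *switch*: let round $i$ use $e$, redo the later rounds with fresh edge choices and recomputed counters, and move on to the next edge of the stream.

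The later rounds can be redone from memory. No edge follows $e$ yet, so only edges already used are available to them.

To check that the distribution is maintained, condition on the roots, the positions, and the old and new outcomes of the rounds before $i$. If one of those rounds switched, round $i$ is redone according to the definition. If none did, the old choice in round $i$ is still uniform among its old options, since the decisions not to switch did not depend on it. The only possible new option is $e$, and the update keeps the choice uniform.

The final record is invalid exactly when $c_i=0$ for some non-isolated $u_i$. Such a $u_i$ is a root, because every list entry is a root or an end of a used edge, and used edges are available. So it suffices to keep one bit per root, recording whether any edge at that root has arrived. ∎

### 2.3 The streaming tester

Let $k=3\,q!\,(4q)^q$. If $n<6k^2q^2$, store the graph and decide exactly. Otherwise:

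> Run $k$ forward probes on the stream, with independent coins. Reject if and only if one of them outputs a valid witness.

The space is $q^{O(q)}$ words. No witness is valid in a graph of $\Pi$, so such a graph is always accepted.

Let $G$ be $\varepsilon$-far and let $\sigma$ be uniformly random. For the analysis, let $R_1,\dots,R_k$ be records of offline probes, independent of each other and of $\sigma$. Given $\sigma$, the forward probes are independent, so Lemma 3(a) gives
$$
\Pr[\text{accept}\mid\sigma]\le\bigl(1-\mu(\text{ordered witnesses})\bigr)^k
=\Pr[\text{no }R_j\text{ is an ordered witness}\mid\sigma].
$$

Average over $\sigma$, and now condition on $R_1,\dots,R_k$ instead. Each $R_j$ is ordered with probability at least $1/q!$. If the records are pairwise edge-disjoint, these events are independent, because a uniform permutation induces independent orders on disjoint sets.

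Let $W$ be the number of witnesses among the $R_j$. It is binomial with parameters $k$ and $w$, and $kw/q!\ge2$ by Lemma 1. By Lemma 2,
$$
\begin{aligned}
\Pr[\text{accept}]
&\le\binom k2\frac{2q^2}{n}+\mathbb E\Bigl[\Bigl(1-\frac1{q!}\Bigr)^{W}\Bigr]\\
&=\binom k2\frac{2q^2}{n}+\Bigl(1-\frac w{q!}\Bigr)^{k}
\ \le\ \frac16+e^{-2}\ <\ \frac13 .
\end{aligned}
$$
This proves Theorem 1. ∎

## 3. Two variants of Theorem 1

**Promises.** Suppose the input is promised to lie in an isomorphism-closed class, such as the planar graphs. Call a record a witness if it is valid in no graph that satisfies both the promise and $\Pi$. The proof is otherwise unchanged.

**Random edge queries.** Suppose $T$ may also request a uniformly random edge. Record the answer as a randomly oriented pair $(u_i,v_i)$.

Give step 2 of the probe one more equally likely option: take $(u_i,v_i)$ to be a uniformly random oriented edge, replace the newest root by $u_i$, and append $v_i$. In the forward probe, this option chooses among all available edges of the graph. It is maintained by the same switching rule, without the condition $u_i\in e$. The three lemmas adapt as follows.

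- Lemma 1 still holds. There are at most $2q$ options per round, and the new option imitates an edge query exactly.
- Lemma 2 holds with $N=\min(n,2m)$ in place of $n$. A random oriented edge equals $(u,v)$ with probability $1/(2m)$, and each of its ends equals $v$ with probability $\deg(v)/(2m)$.
- Lemma 3(b) and the inequality $\nu_\sigma(\rho)\ge\mu(\rho)$ hold for the same reasons as before.

So the analysis applies when $N\ge n_0:=6k^2q^2$. If $N<n_0$, then $m<n_0^2$. The algorithm therefore also stores the first $n_0^2$ edges, and decides exactly if they are the whole graph.

## 4. Two-sided error: proof of Theorem 2

We use the same forward probes. If all edges of a record arrive early, then $c_i$ is usually close to $\deg(u_i)$, so the inequality in Lemma 3(a) is nearly an equality. This lets us estimate the rejection probability of $T$.

Put
$$
\eta=4^{-q-9},\qquad B=(4q)^q\,q!\,(2/\eta)^q,\qquad k=10^4B^2 .
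$$
Store the first $(2q^2k)^2$ edges, and decide exactly if they are the whole graph. We may thus assume $m>(2q^2k)^2$. In particular, $n\ge2q^2k$ and $\eta m\ge2q$. All sums below are over valid records.

**The quantity to estimate.** For a valid record $\rho$, let $t(\rho)\le\tau(\rho)$ be the probability that $T$, on the randomly relabeled graph, produces $\rho$ and rejects. Each of $t(\rho)$ and $\mu(\rho)$ equals $\prod_{i:\,u_i\ne v_i}1/\deg(u_i)$ times a factor that is independent of $G$ and invariant under renaming vertices. So $t(\rho)/\mu(\rho)$ depends only on which entries of $\rho$ are equal. By Lemma 1, it lies in $[0,(4q)^q]$.

Let $g(\rho)$ be this ratio rounded down to a multiple of $0.01$. Then $g$ is given by a finite table. Put
$$
\theta=\sum_\rho\mu(\rho)g(\rho)\le1 .
$$
We have $\theta\le1/3$ if $G\in\Pi$, and $\theta\ge2/3-0.01>0.65$ if $G$ is far.

**The algorithm.** Let $M=\lfloor\eta m\rfloor$. Let $A_\rho$ be the event that $\rho$ is ordered and all its edges are among the first $M$ of the stream. If $\rho$ has $r$ distinct edges, then
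$$
p_\rho:=\Pr[A_\rho]=\frac1{r!}\prod_{j=0}^{r-1}\frac{M-j}{m-j}\ \ge\ \frac{(\eta/2)^q}{q!}.
$$

Run $k$ forward probes, storing the stream position of each edge they hold, and count $m$. At the end, a probe with output $\rho$ scores $g(\rho)/p_\rho$ if $\rho$ is valid and $A_\rho$ holds. Otherwise it scores $0$. Reject if and only if the average score $X$ exceeds $1/2$. The space is $2^{O(q^2)}$ words.

We show that $\mathbb E|X-\theta|\le0.03$. By Markov's inequality, the error probability is then at most $0.03/0.15<1/3$.

Write $\Lambda_\rho\ge1$ for the product in Lemma 3(a), and set
$$
F=\mathbb E[X\mid\sigma]=\sum_\rho\mu(\rho)\frac{g(\rho)}{p_\rho}\,\mathbf 1_{A_\rho}\Lambda_\rho,
\qquad
Y=\sum_\rho\mu(\rho)\frac{g(\rho)}{p_\rho}\,\mathbf 1_{A_\rho}.
$$
It suffices to bound each of $\mathbb E|X-F|$, $\mathbb E|Y-\theta|$ and $\mathbb E|F-Y|$ by $0.01$.

**(i) $X$ is close to $F$.** Given $\sigma$, the scores are independent and lie in $[0,B]$. Hence $\mathbb E(X-F)^2\le B^2/k=10^{-4}$.

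**(ii) $Y$ is close to $\theta$.** Clearly $\mathbb EY=\theta$. If $\rho$ and $\rho'$ are edge-disjoint, with $r$ and $r'$ distinct edges, then
$$
\Pr[A_\rho\cap A_{\rho'}]=\frac1{r!\,r'!}\prod_{j=0}^{r+r'-1}\frac{M-j}{m-j}\le p_\rho\,p_{\rho'},
$$
because the factors decrease with $j$. So only pairs of records that share an edge contribute positively to the variance. Lemma 2 gives $\operatorname{Var}Y\le B^2\cdot2q^2/n\le10^{-4}$.

**(iii) $F$ is close to $Y$.** We have
$$
\mathbb E|F-Y|=\sum_\rho\mu(\rho)g(\rho)\,\mathbb E[\Lambda_\rho-1\mid A_\rho].
$$
As $\theta\le1$, it is enough to show that $\mathbb E[\Lambda_\rho\mid A_\rho]\le1.01$. Fix $\rho$ and condition on $A_\rho$ from now on.

Take a round with $u_i\ne v_i$. Put $d=\deg(u_i)$, and let $Z=d-c_i\le d-1$ be the number of unavailable edges at $u_i$. Each such edge is outside $\rho$, since $\rho$ is ordered. It is also among the first $M$ edges, since it precedes an edge of $\rho$.

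Any $j$ given edges outside $\rho$ are all among the first $M$ with probability at most $\bigl(\frac{M-r}{m-r}\bigr)^j\le\eta^j$. Therefore
$$
\mathbb EZ\le\eta d,\qquad \Pr[Z>d/2]\le2^d\eta^{d/2}.
$$

If $Z\le d/2$, convexity gives $(d/c_i)^q=(1-Z/d)^{-q}\le1+2^{q+1}Z/d$. In every case $(d/c_i)^q\le d^q\le2^{qd}$. Since $2^{q+1}\sqrt\eta=2^{-8}$,
$$
\mathbb E\bigl[(d/c_i)^q\bigr]\le1+2^{q+1}\eta+\bigl(2^{q+1}\sqrt\eta\bigr)^d\le1+2^{-7}<1.01 .
$$

Finally, $\Lambda_\rho$ is a product of $q$ factors, each equal to such a ratio or to $1$. By the AM–GM inequality, it is at most the average of their $q$-th powers. Thus $\mathbb E[\Lambda_\rho\mid A_\rho]\le1.01$, which proves Theorem 2. ∎
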